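\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathfrak{D}}
\DeclareMathOperator{\rank}{rank}

\title{Inversion sequences avoiding $021$ and $120$:\\ a short bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan and Lin used generating functions to prove the conjecture of Martinez and
Savage that $1+\sum_{i=1}^{n-1}\binom{2i}{i-1}$ inversion sequences of length
$n$ avoid $021$ and $120$. We give a short direct proof that explains each
summand: the sequences with least positive entry $n-i$ are in bijection with
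the words having $i+1$ up steps and $i-1$ down steps. The same factorization of
paths gives short proofs, without the kernel method, that this formula also
counts the inversion sequences avoiding $(102,120)$, $(110,102)$ or $0012$.
\end{abstract}

\section{Introduction}

Let $\I_n$ be the set of \emph{inversion sequences} of length $n$, that is, of
integer words $e=(e_1,\ldots,e_n)$ with $0\le e_t<t$ for every $t$. A word
\emph{contains} a pattern if it has a subsequence whose letters compare with
one another as the letters of the pattern do, and it \emph{avoids} the pattern
otherwise. Thus $(0,1,2,0)$ contains $120$ and avoids $021$. We write
$\I_n(\pi_1,\ldots,\pi_r)$ for the members of $\I_n$ that avoid each of the
patterns $\pi_1,\ldots,\pi_r$.

The study of these sets goes back to Corteel, Martinez, Savage and
Weselcouch~\cite{cor} and to Mansour and Shattuck~\cite{mash}. Martinez and
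Savage~\cite{ms} then considered, for binary relations $\rho_1,\rho_2,\rho_3$,
the set $\I_n(\rho_1,\rho_2,\rho_3)$ of those $e\in\I_n$ in which no indices
$a<b<c$ satisfy $e_a\,\rho_1\,e_b$, $e_b\,\rho_2\,e_c$ and $e_a\,\rho_3\,e_c$.
The symbol ``$-$'' stands for the relation that always holds. They found that
$\I_n(>,\neq,-)$ has
\[
a_n:=1+\sum_{i=1}^{n-1}\binom{2i}{i-1}
\]
elements, which gives the sequence $1,2,6,21,77,287,1079,4082,\ldots$
\cite[A279561]{oeis}. They conjectured that the same is true of
$\I_n(<,>,\neq)=\I_n(021,120)$.

This conjecture is the headline result of the paper of Yan and Lin~\cite{yl} on
pairs of patterns, and their proof \cite[Sec.~4.1]{yl} is the shortest earlier
one that we know. It encodes the sequences as colored Dyck paths, introduces
two auxiliary families of colored paths, and derives two functional equations.
The solution is then simplified and compared with the generating function of
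$a_n$.

In Section~\ref{sec:main} we prove the theorem by counting each summand of
$a_n$ directly. The proof uses no power series and no result about patterns
from the literature, and it covers both sides of the conjecture.
Sections~\ref{sec:102} and~\ref{sec:0012} are further applications and are not
needed for it. They treat three more classes counted by $a_n$, which were first
enumerated by the kernel method; see Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Patterns & Class in~\cite{yl} & First proof & Proof here\\
\hline
$(021,120)$ & 4082A & functional equations \cite[Sec.~4.1]{yl} & Sec.~\ref{sec:main}\\
$(102,120)$ & 4082B & kernel method \cite[Sec.~4.3]{yl} & Sec.~\ref{sec:120}\\
$(110,102)$ & 4082C & kernel method \cite[Sec.~4.2]{yl} & Sec.~\ref{sec:110}\\
$0012$ & & kernel method \cite{chern} & Sec.~\ref{sec:0012}\\
\hline
\end{tabular}
\caption{Four avoidance classes counted by $a_n$.}
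\label{tab}
\end{table}

Several ingredients are known. Cutting a path at first passages and reflecting
its arches are classical devices (compare \cite[A108747]{oeis}), and we claim
no novelty for Lemma~\ref{lem:path}. Observation~\ref{obs} rephrases the
description of the class in \cite[Sec.~4.1]{yl}, which builds on~\cite{cor},
and the shape of the sequences in $\I_n(>,\neq,-)$ is recorded in~\cite{ms}.
The map $e\mapsto h$ in the main proof iterates the operation of dropping the
first entry and lowering all positive entries by one. That operation comes
from~\cite{cor} and was developed by Testart~\cite{tes}.

\subsection*{Notations}
A \emph{path} is a word in the steps $U$ and $D$, which raise and lower the
height by one. Its \emph{reflection} is obtained by exchanging $U$ and $D$. A
\emph{Dyck path}, possibly empty, ends at its initial height and never goes
below it. Let $\D_n$ be the set of weakly increasing sequences in $\I_n$. As
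usual, we identify $h\in\D_n$ with the Dyck path of $2n$ steps that has $h_t$
down steps before its $t$-th up step. So $|\D_n|$ is the Catalan number
$C_n=\frac1{n+1}\binom{2n}{n}$; see~\cite{st}. Let $\D_{n,j}$ consist of those
$h\in\D_n$ with $h_j=0$. These are the paths that begin with $U^j$. The words
``followed'' and ``preceded'' never require adjacency.

\section{Class 4082A: the Martinez--Savage conjecture}\label{sec:main}

\begin{theorem}\label{thm:main}
For $n\ge1$,
\[
|\I_n(021,120)|=1+\sum_{i=1}^{n-1}\binom{2i}{i-1}=|\I_n(>,\neq,-)|.
\]
More precisely, for $1\le i<n$, exactly $\binom{2i}{i-1}$ sequences in
$\I_n(021,120)$ have least positive entry $n-i$.
\end{theorem}

We need one fact about the patterns and one about paths.

\begin{observation}\label{obs}
An inversion sequence with least positive entry $k$ avoids $021$ and $120$ if
and only if no entry larger than $k$ is followed by a smaller entry.
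\end{observation}

\begin{proof}
Suppose that $e$ avoids both patterns and that $e_b$ is followed by a smaller
entry. Since $e_1=0$ and $021$ is avoided, all smaller entries to the right of
$e_b$ are zero. Since $120$ is avoided, so are all smaller entries to its left.
Hence $e_b=k$. Conversely, the middle entry of a $021$ or a $120$ is followed
by a smaller entry, and it is larger than $k$ because it exceeds two different
values.
\end{proof}

\begin{lemma}\label{lem:path}
For $i\ge1$, we have $\sum_{j=1}^{i}2^{j-1}|\D_{i,j}|=\binom{2i}{i-1}$.
\end{lemma}

\begin{proof}
There are $\binom{2i}{i-1}$ paths of $2i$ steps from height $0$ to height $2$.
Cutting such a path at every visit to height $0$, and at the last visit to
height $1$, writes it uniquely as
\begin{equation}\label{eq:arch}
A_1\cdots A_{j-1}\;UP_j\;UP_{j+1}\qquad(j\ge1),
\end{equation}
where each arch $A_t$ is $UP_tD$ or its reflection, and $P_1,\ldots,P_{j+1}$
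are Dyck paths. Set aside the $j-1$ choices of whether to reflect, and form
\begin{equation}\label{eq:first}
U^j\,P_1D\,P_2D\cdots P_jD\,P_{j+1}\in\D_{i,j}.
\end{equation}
Every path in $\D_{i,j}$ has exactly one factorization of this form, because
the displayed $D$'s must be the first steps after $U^j$ that reach the heights
$j-1,\ldots,0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e\in\I_n$ have least positive entry $k=n-i$, occurring for the last time
in position $k+j$. The entries $e_1,\ldots,e_k$ are less than $k$, so they are
zero and $1\le j\le i$. Define $h\in\I_i$ by
\[
h_t=\max(e_{k+t}-k,\,0)\qquad(1\le t\le i).
\]
By Observation~\ref{obs}, $e$ avoids $021$ and $120$ if and only if $h$ is
weakly increasing, that is, $h\in\D_{i,j}$. For fixed $k$ and $j$, each
$h\in\D_{i,j}$ comes from exactly $2^{j-1}$ sequences $e$. Indeed, each of
$e_{k+1},\ldots,e_{k+j-1}$ may be $0$ or $k$, while for $t>j$ the entry
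$e_{k+t}$ must be $0$ if $h_t=0$ and $h_t+k$ otherwise. Summing over $j$ gives
$\binom{2i}{i-1}$ by Lemma~\ref{lem:path}. The zero sequence supplies the
term~$1$, and the first equality follows.

A sequence avoids $(>,\neq,-)$ if and only if every entry preceded by a larger
one equals all later entries. So each of the $C_i$ weakly increasing members of
$\I_i(>,\neq,-)$ can be extended by any of $0,\ldots,i$, and each other member
only by repeating its last entry. The count therefore grows by
$iC_i=\binom{2i}{i-1}$ from length $i$ to length $i+1$. It is $1$ at length
$1$, which proves the second equality.
\end{proof}

To make the bijection explicit, reflect the arch $A_t$ precisely when
$e_{k+t}=k$. For example, $e=(0,0,2,0,2,0,3,6)$ has $k=2$, $i=6$, $j=3$ and
\[
h=(0,0,0,0,1,4)=U^3\,(UDUD)D\,()D\,(UD)D\,().
\]
Only the first arch is reflected, so $e$ corresponds to the path
$DDUDUU\;UD\;UUD\;U$.

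\begin{remark}\label{rem:gf}
The generating function in \cite[Thm.~4.2]{yl} can be read off as well. Let
$C=\sum_{n\ge0}C_nx^n$ and $y=xC$, so that
\[
x=y(1-y),\qquad C=\frac1{1-y},\qquad 1-2y=\sqrt{1-4x}.
\]
By~\eqref{eq:arch},
$\sum_{i\ge1}\binom{2i}{i-1}x^{i+1}=\sum_{j\ge1}2^{j-1}y^{j+1}=y^2/(1-2y)$.
Hence
\[
S:=1+\sum_{n\ge1}a_nx^n=\frac{(1-y)^2}{(1-x)(1-2y)}
=\frac{1-4x+(1-2x)\sqrt{1-4x}}{2(1-x)(1-4x)}.
\]
This is the form in~\cite{yl}, since $(1-2x)^2(1-4x)=1-8x+20x^2-16x^3$.
\end{remark}

\section{Classes 4082(B,C): two pairs containing $102$}\label{sec:102}

\begin{theorem}[Yan and Lin~\cite{yl}]\label{thm:102}
For $n\ge1$, $|\I_n(102,120)|=|\I_n(110,102)|=a_n$.
\end{theorem}

For a nonempty $102$-avoiding inversion sequence $e$, let $p(e)$ be the length
of its longest weakly increasing prefix, and put
\[
\rank(e)=p(e)-1-\max(e).
\]
This statistic is due to Huh, Kim, Seo and Shin~\cite{hkss}, who enumerate both
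classes according to it. The insertion used in Section~\ref{sec:110} is a
special case of their construction of $102$-avoiding sequences. Deleting the
largest entry also underlies the recurrences in~\cite{yl}.

We keep the notation of Remark~\ref{rem:gf}. A weakly increasing sequence has
rank at least $d\ge0$ if and only if its Dyck path ends with $D^{d+1}$. By
\eqref{eq:first} read backwards, such sequences have generating function
$x^{d+1}C^{d+2}=\frac{y}{1-y}\,y^d$. On the other hand, $1-x=1-y+y^2$ gives
\begin{equation}\label{eq:W}
S=C+\frac{y}{1-y}\,W,\qquad\text{where}\quad W:=\frac{y^2}{(1-x)(1-2y)}.
\end{equation}
Both classes contain all the weakly increasing inversion sequences, which
account for the term $C$. Call the other sequences \emph{nonmonotone}. We will
build each nonmonotone member uniquely from a weakly increasing sequence $h$ by
a modification that adds $\ell$ entries and is available exactly when
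$\rank(h)\ge d$. Give this modification the weight $x^\ell y^d$.
By~\eqref{eq:W}, it suffices to show that the weights add up to $W$.

\subsection{Pattern pair $(102,120)$}\label{sec:120}

\begin{proof}[Proof of Theorem~\ref{thm:102} for $(102,120)$]
A word avoids $102$ and $120$ if and only if each letter is a largest or a
smallest letter of the suffix that it begins. Call such a word
\emph{extremal}.

Let $e\in\I_n(102,120)$ be nonmonotone, and let $e_s$ be its first entry that
is followed by a smaller one. Then $w=e_s\cdots e_n$ is a nonconstant extremal
word that starts with its maximum. Put $d=\max(w)-\min(w)$ and
$h=(e_1,\ldots,e_{s-1},\min(w))\in\D_s$. The inequality $e_s\le s-1$ says that
$\rank(h)\ge d$. Conversely, take any such word $w$, up to adding a constant to
its letters, and any $h\in\D_s$ of rank at least $d$. Shifting $w$ to have
minimum $h_s$, and substituting it for the last entry of $h$, inverts this
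decomposition. The modification has weight $x^{|w|-1}y^d$.

To add up the weights, build a nonconstant extremal word from right to left.
Its longest constant suffix contributes $1/(1-x)$. Each further letter lies $q$
above the current maximum or $q$ below the current minimum, and has weight
$xy^q$. The first such letter has $q\ge1$ and contributes $2xy/(1-y)=2y^2$.
From then on the maximum and minimum differ, so each later letter has two
distinct choices for every $q\ge0$ and contributes $2x/(1-y)=2y$. Negating the
letters shows that the words starting with their maximum carry half of the
weight. The total is
\[
\frac12\cdot\frac1{1-x}\cdot\frac{2y^2}{1-2y}=W.\qedhere
\]
\end{proof}

\subsection{Pattern pair $(110,102)$}\label{sec:110}

\begin{proof}[Proof of Theorem~\ref{thm:102} for $(110,102)$]
Let $e$ be in the class. Inserting one entry larger than $\max(e)$ never
creates a $110$, and it creates a $102$ exactly when its position exceeds
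$p(e)+1$. For $a,b\ge0$, let the \emph{$(a,b)$-insertion} put the entry
$\max(e)+1+a$ in position $p(e)+1-b$. It yields an inversion sequence if and
only if $a+b\le\rank(e)$, and it lowers the rank by $a+b$. Conversely, deleting
a unique largest entry from an inversion sequence of length at least two leaves
an inversion sequence. Within the class, such a deletion therefore undoes
exactly one $(a,b)$-insertion.

Now let $e$ be nonmonotone. Delete its largest entry repeatedly, for as long as
this entry is unique and the result is nonmonotone. Let $f$ be the sequence at
which we stop, and let $m=\max(f)$. If $m$ is repeated, then $f$ is constant
from the second $m$ onwards, as it avoids $110$. The entries less than $m$ are
then weakly increasing, as $f$ avoids $102$. If $m$ is unique, they are weakly
increasing because we stopped. In both cases
\[
f=\alpha\,m\,\beta\,m^r,
\]
where $r\ge0$, the word $\beta$ is nonempty, and $h=\alpha\beta$ is a weakly
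increasing inversion sequence with entries less than $m$. So $e$ is obtained
from $h$ in three stages:
\begin{itemize}
\item[(1)] make one $(a,b)$-insertion with $b\ge1$;
\item[(2)] append $r\ge0$ copies of the new maximum;
\item[(3)] make any number of further insertions.
\end{itemize}
Stage (2) creates neither pattern and does not change the rank. Hence any
choices in (1)--(3) give a nonmonotone member of the class exactly when
$\rank(h)\ge d$, where $d$ is the sum of $a+b$ over all the insertions. The
deletions above undo precisely stage (3), so $e$ determines $h$ and all the
choices. The weights add up to
\[
\frac{xy}{(1-y)^2}\cdot\frac1{1-x}\cdot\frac1{1-x/(1-y)^2}
=\frac{y^2}{1-y}\cdot\frac1{1-x}\cdot\frac{1-y}{1-2y}=W.\qedhere
\]
\end{proof}

\section{The pattern $0012$ and the Lin--Ma conjecture}\label{sec:0012}

The following formula was conjectured by Lin and Ma at the end of~\cite{yl}.
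Chern~\cite{chern} proved it by tracking the smallest repeated entry and the
last entry, and solving the resulting functional equations. We use the first of
his two statistics and arrive at Lemma~\ref{lem:path} again.

\begin{theorem}[Chern~\cite{chern}]\label{thm:0012}
For $n\ge1$, $|\I_n(0012)|=a_n$.
\end{theorem}

\begin{proof}
The members of $\I_{i+1}(0012)$ with a single zero are in bijection with
$\I_i(0012)$: delete the zero and lower every other entry by one. It remains to
show that $\binom{2i}{i-1}$ members have a repeated zero.

Write such a sequence as $e=uv$, where $u$ is its longest prefix of the form
\[
u=(0,1,\ldots,r-1,\,t_1,\ldots,t_p),\qquad r>t_1\ge\cdots\ge t_p,\quad p\ge1.
\]
Put $s=t_p$ and $j=|u|-s-1$. Then $v$ is empty or starts with an entry larger
than $s$. The sequence $(r-t_1,\,t_1-t_2+1,\ldots,t_{p-1}-t_p+1)$ is an
arbitrary composition of $j$, and together with $s$ it determines $u$. Thus
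there are $2^{j-1}$ prefixes $u$ for each $s\ge0$ and $j\ge1$.

Call an entry \emph{high} if it is preceded by two equal smaller entries. A new
entry completes a $0012$ exactly when it exceeds an earlier high entry. No
entry of $u$ is high, but the first entry of $v$ is. While reading $v$, let
$\lambda$ be the smallest repeated entry so far and let $\mu$ be the smallest
high entry so far, starting from $(\lambda,\mu)=(s,|u|)$. The next entry $c$
keeps the word a $0012$-avoiding inversion sequence if and only if
$0\le c\le\mu$. We record $c$ by a block of steps:
\begin{itemize}
\item if $\lambda<c\le\mu$, then $c$ is high; write $D^{\mu-c+1}U$ and replace
$\mu$ by $c$;
\item if $0\le c\le\lambda$, then $c$ is not high, and it is a repeat because
$0,\ldots,s$ occur in $u$; write $U^{\lambda-c+1}D$ and replace $\lambda$ by
$c$.
\end{itemize}
At the end $\lambda=0$, and we write $D^\mu$. Start the resulting path at
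height $j+1$. After each block its height is $\mu-\lambda\ge1$, so the path
never goes below $0$ and ends at $0$. It begins with $D$ and has $|v|+s=i-j$ up
steps. Replacing its first step by $U^j$ gives a path in $\D_{i,j}$.

Conversely, take a path in $\D_{i,j}$, replace its initial $U^j$ by $D$, and
start at height $j+1$. Read from left to right, ending a block as soon as it
contains both letters. This splits the path uniquely into blocks $D^{q+1}U$ and
$U^{q+1}D$ with $q\ge0$, and a constant remainder. By induction every block
ends at positive height, so the remainder is a nonempty run of $D$'s. Since
$\lambda$ must fall from $s$ to $0$, we recover $s$ as the sum of $q$ over the
blocks $U^{q+1}D$. The two rules then recover $v$, which is empty or starts
with an entry larger than $s$, and $u$ may be any of the $2^{j-1}$ prefixes.
The required number is therefore $\sum_j2^{j-1}|\D_{i,j}|=\binom{2i}{i-1}$.
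\end{proof}

\section{Concluding remarks}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:0012} encode all but one
member of each class by the same data: integers $1\le j\le i<n$, a path in
$\D_{i,j}$, and $j-1$ binary choices. In the second proof, the choices are the
cut points of a composition of $j$. Matching the data gives an explicit
bijection from $\I_n(021,120)$ to $\I_n(0012)$. It sends the zero sequence to
$(0,1,\ldots,n-1)$, and the sequences with least positive entry $k$ to those
with smallest repeated entry $k-1$. The arguments of Section~\ref{sec:102}
still use power series, and it would be pleasant to have equally direct
bijections for those two classes. The other Wilf classes studied in~\cite{yl}
are independent of the results above and have not been treated here.

\end{document}
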